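# Separably tame valued fields over an arbitrary base: Ax–Kochen–Ershov principles, quantifier elimination and NTP₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anscombe proved Ax–Kochen–Ershov principles for separably tame valued fields of equal characteristic, over a defectless base satisfying conditions on its value group and residue field. We give the corresponding principles over an arbitrary substructure, in equal and mixed characteristic. The invariant is the leading term structure together with a Galois action, and the action cannot be omitted. We deduce relative quantifier elimination for separably tame fields with arbitrary residue field. We also prove that a separably tame field is NTP₂ if and only if its residue field is. In particular, $\mathbb F_q((t^{\mathbb Q}))$ is NTP₂.

## 1. Introduction

### 1.1 Previous results

Kuhlmann [K16] proved Ax–Kochen–Ershov (AKE) principles for tame fields. They were extended to separably tame fields by Kuhlmann and Pal [KP] in finite imperfection degree, and by Anscombe [An] in general.

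Anscombe's main theorem [An, Theorem 4.22] concerns separably tame fields $K_1,K_2$ of equal characteristic, separable over a common valued subfield $A$. It assumes:

> $(*)$ $A$ is defectless, $vK_1/vA$ is torsion-free, and $Av$ is relatively algebraically closed in $K_1v$.

Then $K_1\equiv_AK_2$ if and only if the elementary imperfection degrees agree, $K_1v\equiv_{Av}K_2v$ and $vK_1\equiv_{vA}vK_2$. There is also an existential version.

Condition $(*)$ can fail for the substructure generated by a tuple, and even for its relative algebraic closure. So the theorem does not describe types in general. Whether tame fields eliminate quantifiers in a suitable language is Open Problem 1 of Kuhlmann's survey [K25]. The best results known to me are these.

- Relative quantifier elimination holds for (separably) algebraically maximal Kaplansky fields, by Kuhlmann [K94] and Soto Moreno [SM1]. Here the residue field has no finite extension of degree divisible by $p$.
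- Anscombe and Boissonneau [AB] prove an elimination theorem for separably tame fields with finite residue field. Their method needs the regular closure of the tuple to be separably defectless.
- In mixed characteristic the usual principle for $\equiv$ fails [AK, KD]. Lisinski [Li] proves a version under hypotheses like $(*)$ on the algebraic part.
- The papers [JK, JS, JKV] treat larger classes of fields, but reduce to a residue *ring* such as $\mathcal O/(p)$. In particular, [JKV] eliminates field quantifiers in mixed characteristic relative to the value group and the residue ring.
- NTP₂ transfers from the residue field in residue characteristic $0$ [Ch]. The method of Chernikov and Hils [CH] uses that types of immediate extensions are determined by quantifier-free formulas, which is not available for general tame fields.

### 1.2 Setting

Fix a prime $p$. **Throughout, $K,K_1,K_2$ are nontrivially valued separably tame fields of residue characteristic $p$.** Their characteristic is $0$ or $p$. We leave aside the classical case of residue characteristic $0$.

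For a valued field $F$, write $F^s,F^a,F^h$ for its separable closure, algebraic closure and henselization. Put $G_F=\mathrm{Gal}(F^s/F)$. Let $\mathrm{Imp}(F)\in\mathbb N\cup\{\infty\}$ be the elementary imperfection degree, taken to be $0$ in characteristic $0$.

Let $\mathrm{RV}(F)=F^\times/(1+\mathfrak m)\cup\{0\}$, with projection $\mathrm{rv}$. Its language has $0$, $1$, multiplication, the relation $v(r)\le v(s)$, and the graph of addition on $Fv\subseteq\mathrm{RV}(F)$. If $v(x+y)=\min(vx,vy)$, then $\mathrm{rv}(x+y)$ is determined by $\mathrm{rv}\,x$ and $\mathrm{rv}\,y$, in a way preserved by embeddings.

We regard $K$ as a two-sorted structure $(K,\mathrm{RV}(K),\mathrm{rv})$. The field sort has the field operations and the parameterized lambda functions of [An]. Thus embeddings are separable. The values of terms at a tuple $a$ form the smallest subfield $\Lambda(a)\ni a$ over which $K$ is separable [An, §2].

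The sort $\mathrm{RV}(K)$ may carry **arbitrary extra relations and constants**. These are included whenever we speak of elementary extensions. An *RV-embedding* need only preserve the basic language.

### 1.3 New results

Let $A$ be a common valued subfield of $K_1,K_2$ over which both are separable. An *identification* is an $A$-isomorphism of valued fields between the copies of $A^s$ in $K_1^s$ and $K_2^s$. Given one, and a finite Galois extension $L/A$, put
$$\Delta_i(L)=\mathrm{Gal}(K_iL/K_i)\le\mathrm{Gal}(L/A).$$
For $\Delta\le\Delta_i(L)$, let $R_i(L,\Delta)$ be the structure with sorts $\mathrm{RV}(K_i)$ and $\mathrm{RV}(K_iL)$, the inclusion between them, a function symbol for each $\sigma\in\Delta$, and constants for $\mathrm{RV}(L)$.

**Theorem A.** *Let $K_1,K_2$ be separable over a common valued subfield $A$.*

1. *$K_1\equiv_AK_2$ if and only if $\mathrm{Imp}(K_1)=\mathrm{Imp}(K_2)$ and there is an identification such that, for every finite Galois $L/A$,*
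$$\Delta:=\Delta_2(L)=\Delta_1(L)\quad\text{and}\quad R_1(L,\Delta)\equiv R_2(L,\Delta).$$
2. *$\mathrm{Th}_\exists(K_1/A)\subseteq\mathrm{Th}_\exists(K_2/A)$ if and only if $\mathrm{Imp}(K_1)\le\mathrm{Imp}(K_2)$ and there is an identification such that, for every finite Galois $L/A$,*
$$\Delta:=\Delta_2(L)\subseteq\Delta_1(L)\quad\text{and}\quad\mathrm{Th}_\exists R_1(L,\Delta)\subseteq\mathrm{Th}_\exists R_2(L,\Delta).$$

No part of $(*)$ is assumed. Taking $A=\mathbb Q$ classifies tame fields of mixed characteristic up to elementary equivalence. Under $(*)$ the Galois action is redundant, and we recover Anscombe's criterion (§5). In general it is needed, even if $A$ is relatively algebraically closed (§6).

Now let $\alpha=(\alpha_1,\dots,\alpha_n)$ enumerate the roots of a separable polynomial over $K$, so that $\mathrm{Gal}(K(\alpha)/K)\le S_n$. Let $R_K(\alpha)$ be the two-sorted structure $\mathrm{RV}(K)\hookrightarrow\mathrm{RV}(K(\alpha))$ with one binary relation for each $\pi\in S_n$. This relation is the graph of the action of $\pi$ if $\pi$ is in the Galois group, and is empty otherwise.

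Let $x$ be field variables and $\xi$ be RV-variables. A **Galois formula** is a condition of the form

> $f(x,T)$ is separable, and for some enumeration $\alpha$ of its roots, $R_K(\alpha)\models\chi(\mathrm{rv}\,g_1(x,\alpha),\dots,\mathrm{rv}\,g_s(x,\alpha),\xi)$.

Here $\chi$ is any formula, $f$ is monic of degree $n\ge0$, and $f$ and the $g_i$ are polynomials whose coefficients are terms in $x$.

Galois formulas are first-order, since finite extensions of given degree are uniformly interpretable in $K$, with the valuation given by the norm. Apart from the choice among $n!$ enumerations, their quantifiers range only over leading terms.

**Theorem B.** *Fix the characteristic and the elementary imperfection degree. Modulo the corresponding theory of nontrivially valued separably tame fields of residue characteristic $p$, every formula is equivalent to a Boolean combination of Galois formulas.*

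This answers Kuhlmann's problem in the form of a relative quantifier elimination.

**Theorem C.** *$K$ is NTP₂ if and only if $\mathrm{RV}(K)$ is. Without extra structure, this holds if and only if the residue field $Kv$ is NTP₂.*

I know of no earlier proof of Theorem C even for $\mathbb F_p((t^{\mathbb Q}))$.

All three theorems come from an equivariant embedding theorem (Theorem 4.2). Its form, and the notion of Galois formula, are modelled on the theory of PAC fields [FJ]. Its proof uses generic types of balls, as in [HHM].

## 2. Preliminaries

We use standard ramification theory [EP, Chapter 5], [K16, §§2–3]. Let $F$ have residue characteristic $p$, and fix an extension of $v$ to $F^s$. The ramification group
$$\{\sigma\in G_F:\ \mathrm{rv}(\sigma x)=\mathrm{rv}(x)\text{ for all }x\in F^s\}$$
is a normal pro-$p$ subgroup of $G_{F^h}$. Denote its fixed field by $F^r$. The field $F$ is *separably tame* if it is henselian and $F^r=F^s$, and *tame* if it is also perfect.

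If $F$ is separably tame, then:

- its separable algebraic extensions are separably tame;
- its finite separable extensions are defectless, with separable residue extension and ramification index prime to $p$;
- $\mathrm{Gal}(L/F)$ acts faithfully on $\mathrm{RV}(L)$ for every Galois $L/F$;
- if $v$ is nontrivial, $vF$ is $p$-divisible and $Fv$ is perfect.

The inertia group of $K$ has order prime to $p$, and $\mathrm{cd}_pG_k\le1$ for every field $k$ of characteristic $p$. Hence $\mathrm{cd}_pG_K\le 1$. So both $G=G_k$ and $G=G_K$ have the following property [Se, I.3.4 and II.2.2], used similarly in [KPR].

> **(P)** Every continuous homomorphism $G\to Q$ lifts along every surjection $Q'\to Q$ of profinite groups with pro-$p$ kernel.

We need three theorems of Kuhlmann.

- **Stability** [K10, Theorem 1.1]. A valued function field without transcendence defect over a defectless field is defectless.
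- **Henselian rationality** [K19], [K16, Theorem 1.10]. If $F/C$ is an immediate function field of transcendence degree $1$ over a tame field, then $F^h=C(y)^h$ for some $y\in F^h$.
- **Existential AKE** [K16], also stated in [K04, Theorem 24]. Let $K$ be tame and $M/K$ any valued field extension. If $vK\preceq_\exists vM$ and $Kv\preceq_\exists Mv$, then $K\preceq_\exists M$ as valued fields.

**Lemma 2.1.** *Every $G_K$-invariant ball in $K^s$ meets $K$. Hence $\mathrm{RV}(L)^{\mathrm{Gal}(L/K)}=\mathrm{RV}(K)$ for Galois $L/K$, and $K$ is dense in its perfect hull.*

*Proof.* Let $b$ lie in the ball and in a finite Galois extension $L$. There is $e\in\mathcal O_L$ of trace $1$. Indeed, the trace from the inertia field is surjective on valuation rings, and the ramification index is a unit. Then $\mathrm{Tr}(eb)-b=\sum_\sigma\sigma(e)(\sigma b-b)$, so $\mathrm{Tr}(eb)$ lies in the ball.

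For the second assertion, the nonzero fibres of $\mathrm{rv}$ are balls. For the third, $K^s$ is dense in $K^a$, so a ball around a point of the perfect hull meets $K^s$ in an invariant ball. ∎

**Lemma 2.2.** *Let $F$ be separably tame, possibly trivially valued, and let $\Omega$ be a separably closed valued field. Every RV-embedding $\mathrm{RV}(F)\to\mathrm{RV}(\Omega)$ extends to $\mathrm{RV}(F^s)$, and $G_F$ acts simply transitively on the extensions.*

*Proof.* Let $L/F$ be finite Galois, with inertia field $L_0$, residue degree $f$ and ramification index $e$. The group $\mathrm{RV}(L_0)^\times$ is the pushout of $\mathrm{RV}(F)^\times$ and $(Lv)^\times$ over $(Fv)^\times$. So there are exactly $f$ extensions to $\mathrm{RV}(L_0)$.

The quotient $\mathrm{RV}(L)^\times/\mathrm{RV}(L_0)^\times$ has order $e$, which is prime to $p$. So each of these extensions has exactly $e$ multiplicative extensions to $\mathrm{RV}(L)$, and all are RV-embeddings. The group $\mathrm{Gal}(L/F)$ has order $ef$ and acts freely on the extensions, hence transitively. Pass to the inverse limit. ∎

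The description in this proof also shows that $R_K(\alpha)$ is interpretable, with parameters, in $\mathrm{RV}(K)$.

## 3. A canonical valuation

In this section:

- $C\subseteq\Omega$ are algebraically closed valued fields, with $\Omega$ nontrivially valued;
- $E\supseteq C$ is an algebraically closed valued field of transcendence degree $1$ over $C$;
- $\psi:\mathrm{RV}(E)\to\mathrm{RV}(\Omega)$ is an RV-embedding over $\mathrm{RV}(C)$.

We use $\psi$ to regard $vE$ as a subgroup of $v\Omega$. For $C\subseteq F\subseteq E$, write $F\Omega=\mathrm{Frac}(F\otimes_C\Omega)$. Call a valuation $w$ on $F\Omega$ *admissible* if it extends the valuation of $\Omega$ and $\mathrm{rv}_w(f)=\psi(\mathrm{rv}f)$ for all $f\in F$. Equivalent valuations are identified.

For $t\in E\setminus C$ and $c\in C$, put
$$S_t=\{v(t-c):c\in C\},\qquad U_{t,c}=\{b\in\Omega:\mathrm{rv}(b-c)=\psi\,\mathrm{rv}(t-c)\},\qquad D_t=\bigcap_{c\in C}U_{t,c}.$$
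Each $U_{t,c}$ is an open ball of radius $v(t-c)$. Moreover,
$$v(t-c')\ge v(t-c)\ \Longrightarrow\ U_{t,c'}\subseteq U_{t,c},\tag{1}$$
because the sum $t-c=(t-c')+(c'-c)$ then has no cancellation.

Call an admissible valuation $w$ on $\Omega(t)$ *generic* if there are no $b\in\Omega$ and $\gamma\in v\Omega$ with $w(t-b)\ge\gamma>S_t$.

Suppose $a\in D_t$. Polynomials over $C$ split, so an extension $w$ of $v$ to $\Omega(t)$ is admissible exactly when $\varepsilon:=w(t-a)>S_t$. It is generic exactly when
$$S_t<\varepsilon<\{\gamma\in v\Omega:\gamma>S_t\}.\tag{2}$$
This determines the cut of $\varepsilon\notin v\Omega$ in the divisible group $v\Omega$. So if $D_t\neq\emptyset$, there is exactly one generic valuation on $\Omega(t)$. Its value group is $v\Omega\oplus\mathbb Z\varepsilon$ and its residue field is $\Omega v$.

**Proposition 3.1.** *Let $x\in E\setminus C$ with $D_x\ne\emptyset$. The generic valuation on $\Omega(x)$ has exactly one admissible extension to $E\Omega$.*

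*Proof.* **Step 1: enlarging $\Omega$.** Let $\Omega_1\supseteq\Omega$ be an algebraically closed valued field. By (2), the generic valuation on $\Omega_1(x)$ restricts to that on $\Omega(x)$.

The fields $E\Omega$ and $\Omega_1(x)$ are linearly disjoint over $\Omega(x)$. So valuations on them that agree on $\Omega(x)$ have a common extension to $E\Omega_1$. Thus both existence and uniqueness descend from $\Omega_1$ to $\Omega$.

We may therefore assume that $\Omega$ is $|E|^+$-saturated and strongly $|E|^+$-homogeneous. By (1), every $D_t$ is now nonempty.

**Step 2: a good coordinate.** It suffices to prove existence and uniqueness on $F\Omega$ for a cofinal family of finite extensions $F/C(x)$. For any finite $F/C(x)$, there is $y\in F^h$ such that $F^h/C(y)^h$ is unramified. By this we mean defectless, with the same value group and separable residue extension. There are three cases.

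- If $Fv\ne Cv$, lift a separating element of $Fv/Cv$ and use stability.
- If $vF\neq vC$, then $Fv=Cv$ and $vF=vC\oplus\mathbb Zv(y)$ for some $y$. Use stability again.
- Otherwise, use henselian rationality.

Replacing $F$ by $F(y)$, we may assume $y\in F$.

*Every admissible valuation on $\Omega(y)$ has exactly one admissible extension to $F\Omega$.* To see this, extend it to an algebraic closure $\Omega'$ of $\Omega(y)$. Its admissible extensions are those induced by $C(y)$-embeddings $F\to\Omega'$ that induce $\psi$. By Hensel's lemma, there is exactly one valued $C(y)$-embedding $F^h\to\Omega'$ inducing $\psi$ on $Fv$. It induces $\psi$ on all of $\mathrm{RV}(F)=\mathrm{RV}(C(y))\cdot Fv$.

**Step 3: recognizing the generic valuation.** Let $\mathcal G$ be the group of automorphisms of the valued field $\Omega$ fixing $C$ and $\psi\mathrm{RV}(F)$ pointwise. Let it act on $F\Omega$, trivially on $F$. It permutes the admissible valuations.

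*Claim. For $t\in F\setminus C$, an admissible valuation $w$ on $\Omega(t)$ has finite $\mathcal G$-orbit if and only if it is generic.*

The generic valuation is unique, hence fixed. Suppose instead that $w(t-b)\ge\gamma>S_t$. Then $b\in D_t$. By saturation choose $\gamma'$ with $S_t<\gamma'<\gamma$. Choose $b=b_0,b_1,b_2,\dots$ with $v(b_i-b_j)=\gamma'$ for $i\ne j$.

All the $b_i$ lie in $D_t$. So $b\mapsto b_i$ defines a valued field isomorphism $C(b)\to C(b_i)$ inducing the identity on $\psi\mathrm{RV}(C(t))$. By quantifier elimination for algebraically closed valued fields with a value group sort, it extends to an automorphism $g_i$ of $\Omega$ fixing $\gamma$.

The extension $F/C(t)$ has finite residue degree and ramification index. So $\psi|_{\mathrm{RV}(C(t))}$ has only finitely many extensions to $\mathrm{RV}(F)$. Hence, for some $i_0$, infinitely many of the $g_{i_0}^{-1}g_i$ belong to $\mathcal G$. They move the closed ball of radius $\gamma$ around $b$ to pairwise disjoint balls. So they move $w$ to distinct valuations, proving the claim.

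**Step 4.** For $t\in F\setminus C$, the extension $F\Omega/\Omega(t)$ is finite. So a valuation on $F\Omega$ has finite orbit if and only if its restriction to $\Omega(t)$ does. By the claim, an admissible valuation on $F\Omega$ is generic on $\Omega(x)$ if and only if it is generic on $\Omega(y)$. By Step 2 there is exactly one such valuation. ∎

## 4. The equivariant embedding theorem

If $G_K$ acts on a set and $K^*\succeq K$, we let $G_{K^*}$ act through the restriction map $G_{K^*}\to G_K$.

**Proposition 4.1.** *Let $K$ be tame, $\Omega=K^a$ and $G=G_K$. Let $E$ be an algebraically closed valued field on which $G$ acts by isometric automorphisms, with open stabilizers. Let $C$ be a common $G$-stable algebraically closed valued subfield of $E$ and $\Omega$, on which the two actions agree. Let $\psi:\mathrm{RV}(E)\to\mathrm{RV}(\Omega)$ be an equivariant RV-embedding over $\mathrm{RV}(C)$.*

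*Then there are $K^*\succeq K$ and an equivariant embedding $E\to(K^*)^a$ over $C$ inducing $\psi$.*

*Proof.* The field $E$ is algebraic over $E^G$, so it has a transcendence basis over $C$ consisting of fixed elements. By transfinite induction along an elementary chain, we may assume $E=C(x)^a$ with $x$ fixed and transcendental over $C$. We use the notation of §3.

For $\sigma\in G$, (1) gives $\sigma U_{x,c}=U_{x,\sigma c}=U_{x,c}$. By Lemma 2.1, each of these nested balls meets $K$. After an elementary extension of $K$, there is $a\in K\cap D_x$.

Let $w$ be the valuation on $N=E\Omega$ given by Proposition 3.1, and put $\varepsilon=w(x-a)$. The group $G$ acts diagonally on $N$. This action preserves admissibility and the generic valuation on $\Omega(x)$. By uniqueness, **$w$ is $G$-invariant**.

Put $M=N^G$. By Galois descent, $N=M\otimes_K\Omega$ and $\mathrm{Gal}(N/M)=G$. So $w$ is the only extension of $w|_M$ to $N$. We check the hypotheses of the existential AKE principle for $M/K$.

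*The residue field.* Since $N$ is algebraic over $\Omega(x)$, we have $Nw=\Omega v$. So if $z\in M$ and $w(z)\in v\Omega$, then $\mathrm{rv}(z)\in\mathrm{RV}(\Omega)^G=\mathrm{RV}(K)$. Therefore
$$Mw=Kv,\qquad wM\cap v\Omega=vK.\tag{3}$$

*A bound on the value group.* The extension $N/\Omega(x)$ is normal. An element of its decomposition group fixes $\mathrm{RV}(\Omega)$, which contains $\mathrm{rv}_w(E)$. So restriction embeds this decomposition group in the ramification group of $C(x)$, which is pro-$p$.

By Ostrowski's lemma, $wN/(v\Omega\oplus\mathbb Z\varepsilon)$ is a $p$-torsion group. Since $x-a\in M$ and $vK$ is $p$-divisible, (3) gives
$$wM\subseteq vK\oplus\mathbb Z[1/p]\,\varepsilon.\tag{4}$$

*The cut of $\varepsilon$.* Given $c\in C$, let $c'\in C$ be the average of its orbit under the inertia group of $K$. The orbit has size prime to $p$, so $v(x-c')\ge v(x-c)$. Also $v(x-c')=v(a-c')\in vK$, because $a-c'$ lies in the inertia field. Thus $S_x\cap vK$ is cofinal in $S_x$.

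Let $\alpha\in S_x\cap vK$, and let $\beta>S_x$ be in $v\Omega$. Choose $n\geq1$ with $n(\beta-\alpha)\in vK$, and $m$ with $p^m>n$. Then $\alpha+n(\beta-\alpha)/p^m$ lies in $vK\cap(\alpha,\beta)$. So the cut of $\varepsilon$ over $v\Omega$ is finitely satisfiable in $vK$.

Hence the right side of (4) embeds over $vK$ in an elementary extension of $vK$. Thus $vK\preceq_\exists wM$.

It follows that $K\preceq_\exists M$. So $M$ embeds over $K$, as a valued field, in an ultrapower $K^*$ of $K$. Tensoring with $\Omega$ gives an equivariant embedding $N\to(K^*)^a$ over $\Omega$. It preserves $w$, since $w|_M$ extends uniquely. Its restriction to $E$ induces $\psi$, since $w$ is admissible. ∎

**Theorem 4.2.** *Let $\Omega=K^s$ and $G=G_K$. Let $A$ be a common valued subfield of $K$ and of an arbitrary valued field $B$. Assume $K/A$ and $B/A$ are separable and $\mathrm{Imp}(B)\le\mathrm{Imp}(K)$. Extend the valuation to $B^s$, and regard $A^s$ as a common valued subfield of $B^s$ and $\Omega$.*

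*Let $\theta:G\to G_{B^h}$ be a continuous homomorphism, and let $\psi:\mathrm{RV}(B^s)\to\mathrm{RV}(\Omega)$ be an RV-embedding over $\mathrm{RV}(A^s)$. Suppose that*
$$\theta(\sigma)|_{A^s}=\sigma|_{A^s},\qquad\psi\circ\theta(\sigma)=\sigma\circ\psi\qquad(\sigma\in G).$$
*Then there are $K^*\succeq K$ and an equivariant embedding $\iota:B^s\to(K^*)^s$ over $A^s$ inducing $\psi$, such that $K^*/\iota(B)$ is separable.*

Here $G$ acts on $B^s$ through $\theta$. Equivariance implies $\iota(B)\subseteq K^*$.

*Proof.* In characteristic $0$ this is Proposition 4.1. In characteristic $p$ we combine that proposition with the "wiggling" argument used in [An].

We may assume that $K$ is $(|A|+\aleph_0)^+$-saturated. Fix a $p$-basis of $B$ over $A$. Take finitely many of its elements $b_1,\dots,b_m$, and a finite set $X\subseteq B^s$. By the hypothesis on $\mathrm{Imp}$ and by saturation, $[K:K^pA]\ge p^m$.

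Choose a finitely generated subextension $B_0/A$ of $B/A$ containing the $b_i$, over which $X$ is separably algebraic. Extend $b_1,\dots,b_m$ to a $p$-basis $b=(b_1,\dots,b_d)$ of $B_0/A$. Since $B_0/A$ is separable, this is a separating transcendence basis.

So $X$ lies in a finite Galois extension $A(b,u)$ of $A(b)$. Let $q(b,U)$ be the minimal polynomial of $u$. Choose $0\neq h\in A[b]$ such that $q$ has coefficients in $A[b,1/h]$ and invertible discriminant there, and such that
$$R=A[b,1/h,u]$$
contains $X$ and all conjugates of $u$. Then $R$ is $G$-stable.

Consider $A$-algebra homomorphisms $P:R\to K^a$ satisfying:

(i) $P$ is equivariant;

(ii) $\mathrm{rv}\,P(e)=\psi(\mathrm{rv}\,e)$ for $e\in X$, and $P(e)=e$ for $e\in X\cap A^s$.

*There is such a homomorphism $P_0$.* The perfect hull $K'$ of $K$ is tame. The action and $\psi$ extend uniquely to $B^a$ and $\mathrm{RV}(B^a)$, by taking $p$-power roots. Proposition 4.1, with $C=A^a$, gives a solution over an elementary extension of $K'$. By (i), solutions take values in the compositum with one fixed finite Galois extension of $K'$. Their existence is therefore a first-order statement over $K'$, and so it holds in $K'$.

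*We now perturb $P_0$.* By (i), $P_0(b)\in(K')^d$. Let $b'\in K^d$ be sufficiently close to $P_0(b)$. By continuity of simple roots, $q(b',U)$ is separable and has exactly one root close to $P_0(u)$. This defines a homomorphism $P:R\to\Omega$ with $P(b)=b'$.

Condition (ii) is open, since an element of $A^s$ has only finitely many possible images. So it holds for $P$. For $\sigma\in G$, the homomorphism $\sigma P\theta(\sigma)^{-1}$ sends $b$ to $b'$, and sends $u$ close to $\sigma P_0\theta(\sigma)^{-1}(u)=P_0(u)$. The closeness is uniform in $\sigma$, since $u$ has finitely many conjugates. So this homomorphism equals $P$, and (i) holds.

By Lemma 2.1, we may choose each $b'_i$ freely in a nonempty open subset of $K$. No proper subfield of $K$ contains a nonempty open set. For $i\le m$, we can therefore choose successively
$$b_i'\notin K^pA(b_1',\dots,b_{i-1}').$$
Then $P(b_1),\dots,P(b_m)$ are $p$-independent over $A$ in $K$.

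Finally, take the ultraproduct of these maps $P$, along an ultrafilter containing the cones of the directed set of finite data. Let $K^*$ be the corresponding ultrapower of $K$. By (i), the images of a given $e\in B^s$ lie in one finite separable extension of $K$. So we obtain an equivariant embedding $\iota:B^s\to(K^*)^s$ over $A^s$, inducing $\psi$.

A $p$-basis of $A$ together with our $p$-basis of $B/A$ is a $p$-basis of $B$. Its image is $p$-independent in $K^*$, so $K^*/\iota(B)$ is separable. ∎

## 5. Proofs of Theorems A and B

Let $K_1,K_2$ be separable over $A$. Given an identification, let $\Delta_i=\mathrm{Gal}(K_iA^s/K_i)\le G_A$.

**Lemma 5.1.** *Suppose $\mathrm{Imp}(K_1)\le\mathrm{Imp}(K_2)$. Let $\psi_0:\mathrm{RV}(K_1)\to\mathrm{RV}(K_2)$ be an RV-embedding over $\mathrm{RV}(A)$. Assume one of the following.*

(a) *For some identification, $\Delta_2\subseteq\Delta_1$ and $\psi_0$ extends to a $\Delta_2$-equivariant RV-embedding $\mathrm{RV}(K_1A^s)\to\mathrm{RV}(K_2A^s)$ over $\mathrm{RV}(A^s)$.*

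(b) *$A^h$ is separably tame.*

*Then $\psi_0$ is induced by a separable $A$-embedding of $K_1$ in an elementary extension of $K_2$.*

*Proof.* By Lemma 2.2, extend $\psi_0$ to $\psi:\mathrm{RV}(K_1^s)\to\mathrm{RV}(K_2^s)$. In case (a), apply that lemma to $K_1A^s$, so that $\psi$ extends the given map.

For $\sigma\in G_{K_2}$, both $\psi$ and $\sigma\psi$ extend $\psi_0$. So there is a unique $\theta(\sigma)\in G_{K_1}$ with $\sigma\psi=\psi\theta(\sigma)$, and $\theta$ is a homomorphism. It is continuous: for finite Galois $L/K_1$, an automorphism of $\mathrm{RV}(L)$ over $\mathrm{RV}(K_1)$ is determined by finitely many of its values.

In case (a), $\theta(\sigma)$ and the element $\sigma|_{A^s}$ of $\Delta_1$ act identically on $\mathrm{RV}(K_1A^s)$. By faithfulness they agree on $A^s$.

In case (b), Lemma 2.2 for $A^h$ lets us choose the identification so that $\psi$ is the identity on $\mathrm{RV}(A^s)$. Then $\theta(\sigma)$ and $\sigma$ agree on $\mathrm{RV}(A^s)$, hence on $A^s$.

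In both cases, apply Theorem 4.2 with $B=K_1$. ∎

**Lemma 5.2.** *If $K_2/K_1$ is separable, $\mathrm{Imp}(K_1)=\mathrm{Imp}(K_2)$ and $\mathrm{RV}(K_1)\preceq\mathrm{RV}(K_2)$, then $K_1\preceq K_2$.*

*Proof.* Choose $K_3\succeq K_1$ and an elementary embedding $\mathrm{RV}(K_2)\to\mathrm{RV}(K_3)$ over $\mathrm{RV}(K_1)$. By Lemma 5.1(b), after enlarging $K_3$, it is induced by a separable $K_1$-embedding $K_2\to K_3$. The extension $K_3/K_2$ satisfies the hypotheses again. Iterating gives two interleaved elementary chains with the same union. ∎

**Proof of Theorem A.** *Necessity.* The field $K_1$ embeds over $A$ in some $K_2^*\succeq K_2$, elementarily in case 1. The embedding is separable, and the condition on $\mathrm{Imp}$ follows.

Extending the embedding to separable closures gives an identification with $\Delta:=\Delta_2(L)\subseteq\Delta_1(L)$. It also gives an embedding of $R_1(L,\Delta)$ in the elementary extension of $R_2(L,\Delta)$ attached to $K_2^*$. In case 1 the groups are equal and this embedding is elementary, because finite extensions are interpretable.

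*Sufficiency.* Consider the diagram of the two-sorted structure $\mathrm{RV}(K_1)\hookrightarrow\mathrm{RV}(K_1A^s)$, with the action of $\Delta_2$ and constants for $\mathrm{RV}(A^s)$. In case 1, add the elementary diagram of $\mathrm{RV}(K_1)$. For each $r\in\mathrm{RV}(K_1A^s)$, fix a finite Galois $L_r/A$ with $r\in\mathrm{RV}(K_1L_r)$.

A finite part of this diagram holds in some $R_1(L,\Delta_2(L))$, where $L$ contains the relevant $L_r$. Add to it the equations $\sigma r=r$ for those $\sigma\in\Delta_2(L)$ that fix $L_r$. By hypothesis it is realized in $R_2(L,\Delta_2(L))$. By Lemma 2.1, each $r$ is then sent into $\mathrm{RV}(K_2L_r)$.

So the whole diagram is realized in $\mathrm{RV}(K_2'A^s)$ for an ultrapower $K_2'$ of $K_2$. Lemma 5.1(a) gives an $A$-embedding of the structure $K_1$ in an elementary extension of $K_2$. This proves part 2. In case 1 the embedding is elementary by Lemma 5.2. ∎

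**Proof of Theorem B.** By compactness, it suffices to show that tuples $(a_i,\xi_i)$ in $K_i$, for $i=1,2$, have the same type if they satisfy the same Galois formulas. Treat the $\xi_i$ as extra constants on RV.

The Galois formulas with $n=0$ show that $a_1\mapsto a_2$ induces a valued field isomorphism $\Lambda(a_1)\to\Lambda(a_2)$. Identify these fields and call them $A$.

Let $L\subseteq K_1^s$ be finite Galois over $A$. Call an $A$-embedding $L\to K_2^s$ *good* if it preserves the valuation, identifies $\Delta_1(L)$ with $\Delta_2(L)=:\Delta$, and makes $R_1(L,\Delta)\equiv R_2(L,\Delta)$.

Write $L=A(\alpha)$, where $\alpha$ enumerates the roots of a monic separable polynomial over $A$. Take any sentence true in $R_{K_1}(\alpha)$, with parameters from $\mathrm{RV}(L)$. Conjoin it with the equations $\mathrm{rv}\,g(\alpha)=0$, for generators $g$ of the ideal of $\alpha$ over $A$. The resulting Galois formula holds in $K_2$. So some $A$-embedding $e:L\to K_2^s$ makes the sentence true in $R_{K_2}(e\alpha)$.

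There are only finitely many $e$, so one of them works for all sentences. This $e$ is good.

If $L'\subseteq L$ is Galois over $A$, then $\mathrm{RV}(K_iL')$ is the fixed set of $\Delta\cap\mathrm{Gal}(L/L')$, by Lemma 2.1. So restrictions of good embeddings are good. The inverse limit of the finite nonempty sets of good embeddings contains an identification as in Theorem A(1). Hence $K_1\equiv_AK_2$. ∎

**Corollary 5.3.** *If $A^h$ is separably tame, then $K_1\equiv_AK_2$ if and only if $\mathrm{Imp}(K_1)=\mathrm{Imp}(K_2)$ and $\mathrm{RV}(K_1)\equiv_{\mathrm{RV}(A)}\mathrm{RV}(K_2)$. Consequently, every subset of $\mathrm{RV}(K)^n$ definable in $K$ with parameters is definable in $\mathrm{RV}(K)$ with parameters.*

*Proof.* The first assertion follows from Lemmas 5.1(b) and 5.2. Apply it with $A=K$ to elementary extensions of $K$, naming an RV-tuple by constants. The type of the tuple over $K$ is then determined by its RV-type over $\mathrm{RV}(K)$. Conclude by compactness. ∎

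**Recovering Anscombe's criterion.** Under $(*)$, the field $A^h$ is defectless with perfect residue field and $p$-divisible value group. So Corollary 5.3 applies. Suppose that any extra structure lives on the residue field and value group separately, and that these are elementarily equivalent over $Av$ and $vA$. Then $vA$ is pure in both $vK_i$.

Pass to $\aleph_1$-saturated ultrapowers. The multiplicative groups of the residue fields are then pure-injective. So $\mathrm{RV}(A)^\times\to vA$ has a section, and this extends to sections for both $K_i$. These compatible splittings give $\mathrm{RV}(K_1)\equiv_{\mathrm{RV}(A)}\mathrm{RV}(K_2)$.

## 6. The Galois action cannot be omitted

**Proposition 6.1.** *In equal and in mixed characteristic, there are tame fields $K_1,K_2$ with a common relatively algebraically closed subfield $A$, such that $\mathrm{RV}(K_1)\cong\mathrm{RV}(K_2)$ over $\mathrm{RV}(A)$ but $K_1\not\equiv_AK_2$.*

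Thus quantifiers over RV and over roots lying *in $K$*, as in [AB], do not suffice for general residue fields.

*Proof.* Let $A_0$ be $\mathbb F_p(t^{1/p^\infty})^h$ or $\mathbb Q(p^{1/p^\infty})^h$, with the $t$-adic or $p$-adic valuation. Its ramification group is nontrivial. Indeed, it contains the second derived subgroup of the wild inertia group of the corresponding local field, and that wild inertia group is free pro-$p$ of infinite rank.

Let $A$ be the fixed field of a nontrivial element of this ramification group. Then $G_A\cong\mathbb Z_p$, $Av=\mathbb F_p^a$ and $vA=\mathbb Q$.

Let $F$ be the henselization of $A(s^{1/p^\infty})$ with the Gauss valuation. Its residue field is $k=\mathbb F_p^a(s^{1/p^\infty})$ and its value group is $\mathbb Q$. So its inertia group is pro-$p$. The Gauss valuation extends uniquely to $A^a(s^{1/p^\infty})$, so $FA^a/F$ is an immediate extension with group $G_A$. Hence $G_F\to G_k\times G_A$ is surjective with pro-$p$ kernel.

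Given a continuous surjection $\chi:G_k\to G_A$, use (P) to lift $(\mathrm{id},\chi)$ to $G_k\to G_F$. Let $K_\chi$ be the fixed field of the image. It is perfect with trivial inertia group, hence tame. It has $\mathrm{RV}(K_\chi)=\mathrm{RV}(F)$. Since $\chi$ is onto, $A$ is relatively algebraically closed in it.

By (P), choose $\chi_1,\chi_2$ so that the first layers of the corresponding $\mathbb Z_p$-extensions of $k$ are given by
$$y^p-y=s\qquad\text{and}\qquad y^p-y=s^{p+1}.$$
Put $K_i=K_{\chi_i}$, and let $L/A$ be the extension of degree $p$. The residue field of $K_iL$ is the $i$-th of these first layers.

The curve $Y^p-Y=U^{p+1}$ has genus $p(p-1)/2>0$. It has a point over $(K_2L)v$ that is not $k$-rational. The field $(K_1L)v=\mathbb F_p^a(y^{1/p^\infty})$ is a union of rational function fields. So by Lüroth's theorem, all points of the curve over it are $\mathbb F_p^a$-rational. This difference is first-order over $A$. ∎

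In mixed characteristic, $A$ is the algebraic part of both fields. An isomorphism of ultrapowers would preserve $A$ and its unique extension of degree $p$. So in that case even $K_1\not\equiv K_2$.

## 7. Proof of Theorem C

### 7.1 Two lemmas

A formula $\varphi(x,y)$ has TP₂ if there are $n$ and an infinite array $(a_{ij})$ such that each row $\{\varphi(x,a_{ij})\}_j$ is $n$-inconsistent and each path $\{\varphi(x,a_{if(i)})\}_i$ is consistent. A structure is NTP₂ if no formula has TP₂ in its theory.

We index columns by $\mathbb Q$. An array is *indiscernible* if its rows are mutually indiscernible and form an indiscernible sequence. For a type $r(x,y)$, an array is *$r$-consistent* if $\bigcup_ir(x,a_{if(i)})$ is consistent for every $f$.

We use the standard extraction by Ramsey's theorem and compactness [Ch, CH]. From $r$-consistent arrays with arbitrarily many rows, one obtains an indiscernible $r$-consistent array of any height. Subtuples that already formed an indiscernible array keep their type. One can also arrange that the sequence of rows is indiscernible over a realization of $\bigcup_ir(x,a_{i0})$.

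The next lemma is a form of the array extension lemma of Chernikov and Hils [CH]. We include a proof.

**Lemma 7.1.** *Work in a monster model. Let $D$ be a sort such that no formula $\chi(z;y)$ with $z$ ranging over a power of $D$ has TP₂. Let $(a_{ij})$ be an indiscernible $\mathrm{tp}(c,a_{00})$-consistent array. Let $b$ be a small tuple from $D$, and put $r=\mathrm{tp}(c,a_{00},b)$. Then there is an indiscernible $r$-consistent array $(a'_{ij},b_{ij})$ with $(a'_{ij})\equiv(a_{ij})$.*

*Proof.* By extraction, it suffices to make $n$ rows $r$-consistent, for each $n$. Let $\lambda$ be an infinite bound on the size of the language and the lengths of the tuples. Stretch the array so that its rows form blocks $I_1,\dots,I_n$, with $|I_s|=\lambda^{+(n+1-s)}$. Choose $b_i$ so that $\bigcup_ir(x,a_{i0},b_i)$ is consistent.

At stage $s$ we complete one row of $I_s$ with tuples $b_{ij}$ and discard the other rows of $I_s$. We maintain this condition: $r$ is consistent along any choice of one entry from each completed row, together with all the $(a_{i0},b_i)$ from the remaining blocks.

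Let $e$ list the $b$-tuples of the completed rows and of $I_{s+1},\dots,I_n$. Its length is less than $|I_s|$. Let $C$ consist of the $a$-entries outside $I_s$. For $i\in I_s$, write $q_i(z,a_{i0})=\mathrm{tp}(e/Ca_{i0})$.

For some $i\in I_s$, the set $\bigcup_jq_i(z,a_{ij})$ is consistent. Otherwise, compactness, indiscernibility and the pigeonhole principle give a formula $\chi$ and a number $k$ with the following property. For infinitely many $i$ there is a tuple $c_i$ from $C$ such that $\chi(e;a_{i0},c_i)$ holds and $\{\chi(z;a_{ij},c_i)\}_j$ is $k$-inconsistent. These rows are mutually indiscernible over $C$, so $\chi$ would have TP₂.

Let $e'$ realize $\bigcup_jq_i(z,a_{ij})$. Choose $b_{ij}$ with $e'a_{ij}b_{ij}\equiv_Cea_{i0}b_i$, and replace $e$ by $e'$. This preserves the condition. ∎

**Lemma 7.2.** *Suppose $Kv$ is NTP₂. Let $P$ be a normal $p$-subgroup of a finite group $Q$. A continuous homomorphism $G_K\to Q/P$ has only finitely many continuous lifts to $Q$.*

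*Proof.* Let $G_L$ be its kernel. The field $Lv$ is NTP₂, so it has finitely many Artin–Schreier extensions. This is [CKS, Theorem 3.1] for infinite fields, and is clear for finite ones.

The inertia group has order prime to $p$, so $\mathrm{Hom}(G_L,\mathbb Z/p)$ is finite. Hence the maximal pro-$p$ quotient of $G_L$ is finitely generated, and $\mathrm{Hom}(G_L,P)$ is finite. A lift is determined by its restriction to $G_L$ and its values on finitely many coset representatives. ∎

### 7.2 Setting up

NTP₂ passes to interpretable structures. In a saturated model the sequence $1\to(Kv)^\times\to\mathrm{RV}(K)^\times\to vK\to0$ splits. So, without extra structure, $\mathrm{RV}(K)$ is interpretable in the disjoint union of $Kv$ and $vK$. Ordered abelian groups are NIP [GS], so this union is NTP₂ if $Kv$ is.

It remains to derive a contradiction from the assumption that $\mathrm{RV}(K)$ is NTP₂ while some $\varphi(x,y)$ has TP₂ in $K$, with $n$-inconsistent rows. Since $\mathrm{rv}$ is onto, we may take $x,y$ to be tuples of field variables.

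Put $\Omega=K^s$, $G=G_K$ and $\Omega_d=\{\alpha\in\Omega:[K(\alpha):K]\le d\}$. Let $\mathbb A(K)$ expand $K$ by the sorts $\Omega_d$ and $\mathrm{rv}(\Omega_d)$. It carries the inclusions, and the restrictions of the basic relations and of the graphs of the operations of $(\Omega,\mathrm{RV}(\Omega))$.

Every model of its theory has the form $\mathbb A(K')$. So we may assume that $\mathbb A(K)$ and $K$ are sufficiently saturated and strongly homogeneous. Automorphisms of $K$ extend to $\mathbb A(K)$. Automorphisms of $\mathbb A(K)$ are automorphisms of the valued field $\Omega$ that normalize $G$. All field closures below are taken in $\Omega$.

By Theorem B, $\varphi$ is a Boolean combination of Galois formulas, with polynomials $f_1,\dots,f_s$. For tuples $c,a,m$ in $K$, let $F(c,a)$ be the splitting field over $\Lambda(c,a)$ of those $f_i(c,a,T)$ that are separable. Put
$$H(c,m,a)=\bigl(\Lambda(c,m,a)\cdot\Lambda(m,a)^s\cdot\Lambda(c,m)^s\bigr)^r.$$

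A *configuration* consists of a tuple $c$ and an indiscernible array $(m_i,a_{ij})$ of finite tuples in $K$, such that:

- the sequence of rows is indiscernible over $c$;
- $\varphi(c,a_{i0})$ holds for all $i$;
- each row $\{\varphi(x,a_{ij})\}_j$ is $n$-inconsistent.

Configurations exist, with $m_i$ empty. The *degree* of a configuration is
$$[F(c,a_{00})\cap H(c,m_0,a_{00}):\Lambda(c,a_{00})].$$
It is bounded in terms of the degrees of the $f_i$. Choose a configuration of maximal degree.

### 7.3 Preparing one row

Choose a small $K_0\preceq K$ containing $c,m_0,a_{00}$. By Corollary 5.3, the sort RV satisfies the hypothesis of Lemma 7.1. Indeed, the entries of an indiscernible array all have the same type, so their instances are defined by a single RV-formula. Use that lemma to add an enumeration of $\mathrm{RV}(K_0)$ to the array.

Next add enumerations of $\Lambda(m_0,a_{00})^s$ and $\mathrm{RV}(K_0^s)$ to the entry at $(0,0)$. Transport them to the other entries by automorphisms, and extract an indiscernible array in $\mathbb A(K)$. By Lemma 2.2, the set $\mathrm{RV}(K_0^s)$ depends only on the set $\mathrm{RV}(K_0)$.

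After renaming, we have an array $(d_{ij})$ with these properties:

- it is indiscernible in $\mathbb A(K)$, and its sequence of rows is indiscernible over $c$;
- it extends a configuration $(m_i,a_{ij})$ of maximal degree;
- $d_{00}$ includes enumerations of $\Lambda(m_0,a_{00})^s$ and of $\mathrm{RV}(K_0^s)$, for some $K_0\preceq K$ containing $c,m_0,a_{00}$.

Write $d_j=d_{0j}$, $a_j=a_{0j}$ and $m=m_0$.

*The sequence $(d_j)$ is indiscernible over $c$ in the pure valued field $\Omega$.* The indiscernibility properties above hold in $\Omega$, since they are witnessed by automorphisms. Suppose a formula $\delta(c,\cdot)$ of $\Omega$ distinguishes $d_{0J}$ from $d_{0J'}$, for increasing finite tuples of indices $J,J'$. It then does so in every row. So it alternates infinitely often on the indiscernible sequence $d_{0J},d_{1J'},d_{2J},\dots$. This is impossible, because separably closed valued fields of any characteristic and imperfection degree are NIP (see [SM2]).

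For $S\subseteq\mathbb Q$, put $A_S=\Lambda(m,a_S)$ and $B_S=\Lambda(c,m,a_S)$. These fields are the same whether computed in $K$ or in $\Omega$. We write $A_j,B_j$ when $S=\{j\}$, and put
$$F_j=F(c,a_j),\qquad H_j=(B_jA_j^sB_\emptyset^s)^r,\qquad H^j=(B_{\mathbb Q}A_{\mathbb Q}^sB_{\mathbb Q\setminus\{j\}}^s)^r.$$

**Claim 1.** $F_j\cap H^j=F_j\cap H_j$.

The field $H^0$ is the directed union of the fields $H(c,ma_S,a_0)$, for finite $S\not\ni0$. Given such an $S$, absorb $a_{iS}$ into $m_i$ and restrict the columns to an open interval around $0$ disjoint from $S$. This gives another configuration. By maximality of the degree, $F_0\cap H(c,ma_S,a_0)=F_0\cap H_0$.

This proves the claim for $j=0$. The general case follows by translating indices, using indiscernibility over $c$ in $\Omega$.

For $j\in\mathbb N$, choose an automorphism $g_j$ of $\mathbb A(K)$ with $g_jd_0=d_j$, taking $g_0=\mathrm{id}$. Then $\varphi(g_jc,a_j)$ holds.

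In $\Omega$, the sequence $(d_j)$ is indiscernible over $(c,m)$, hence over its algebraic closure. So the map that sends $d_0$ to $d_j$ and fixes $B_\emptyset^s$ is elementary in $\Omega$. Extending it to algebraic closures gives a valued field isomorphism $h_j:B_0^s\to B_j^s$. It maps $B_0$ onto $B_j$ and $F_0$ onto $F_j$, and
$$h_j=\mathrm{id}\text{ on }B_\emptyset^s,\qquad h_j=g_j\text{ on }A_0^s,\qquad \mathrm{rv}(h_je)=\mathrm{rv}(g_je)\text{ for }e\in B_0^s.\tag{5}$$
The last equality holds because every element of $\mathrm{RV}(B_0^s)$ is a coordinate of $d_0$.

**Claim 2.** For $\sigma\in G$, the automorphisms $g_j^{-1}\sigma g_j$ and $\sigma$ agree on $B_\emptyset^s$.

Fix a finite Galois extension $L/B_\emptyset$, and put $\rho_j(\sigma)=(g_j^{-1}\sigma g_j)|_L$. By (5), $g_j$ fixes $\mathrm{RV}(L)$ pointwise. So the $\rho_j$ are homomorphisms to the decomposition group of $L/B_\emptyset$ that agree modulo its ramification group. By Lemma 7.2, $\rho_j=\rho_l$ for some $j<l$.

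For any automorphism $g$ of $\mathbb A(K)$, the restriction of $g^{-1}\sigma g$ to $K_0^s$ depends only on $\sigma$ and $g(d_0)$. This is because $G_{K_0}$ acts faithfully on $\mathrm{RV}(K_0^s)$.

Given $k>0$, choose an automorphism $u$ of $\mathbb A(K)$ sending $(d_j,d_l)$ to $(d_0,d_k)$. Then $ug_j$ and $ug_l$ agree on $d_0$ with $g_0$ and $g_k$ respectively. Since $L\subseteq K_0^s$,
$$\rho_0(\sigma)=\rho_j(u^{-1}\sigma u)=\rho_l(u^{-1}\sigma u)=\rho_k(\sigma).$$
This proves the claim.

### 7.4 Amalgamating the Galois actions

Define $\theta_j:G\to G_{B_j}$ by
$$\theta_j(\sigma)=h_j\,g_j^{-1}\sigma g_j\,h_j^{-1}.$$
By (5) and Claim 2, $\theta_j(\sigma)$ agrees with $\sigma$ on $B_j$, on $A_j^s$, on $B_\emptyset^s$, and on $\mathrm{RV}(B_j^s)$. So $\theta_j(\sigma)\sigma^{-1}$ fixes $H_j$. By Claim 1, its restriction to $F_j$ extends to some
$$\tau_j(\sigma)\in\mathrm{Gal}(B_{\mathbb Q}^s/H^j).$$

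Put $H=(B_{\mathbb Q}A_{\mathbb Q}^s)^r$ and $E=HF_0\cdots F_{n-1}$. Both are Galois over $B_{\mathbb Q}^h$. The field $H^j$ contains $H$ and every $F_l$ with $l\ne j$. Therefore
$$\sigma^*=\bigl(\tau_0(\sigma)\cdots\tau_{n-1}(\sigma)\,\sigma\bigr)|_E$$
acts as $\sigma$ on $H$, and as $\theta_j(\sigma)$ on $F_j$ for $j=0,\dots,n-1$. These properties determine $\sigma^*$. So $\sigma\mapsto\sigma^*$ is a continuous homomorphism $G\to\mathrm{Gal}(E/B_{\mathbb Q}^h)$.

Since $E\supseteq H$, the group $G_E$ is pro-$p$. By (P), this homomorphism lifts to $\theta:G\to G_{B_{\mathbb Q}^h}$. The automorphism $\theta(\sigma)$ agrees with $\sigma$ on $H$. Hence it agrees with $\sigma$ on $A_{\mathbb Q}^s$ and on $\mathrm{RV}(B_{\mathbb Q}^s)$.

Apply Theorem 4.2 with $A=A_{\mathbb Q}$, $B=B_{\mathbb Q}$, this $\theta$, and the inclusion as $\psi$. The hypotheses on separability and $\mathrm{Imp}$ hold because $K$ is separable over both fields. We obtain $K^*\succeq K$ and an embedding $\iota$. Put $c'=\iota(c)$.

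For $j=0,\dots,n-1$, consider the isomorphism
$$\mu_j=\iota\,h_j\,g_j^{-1}:\ F(g_jc,a_j)\longrightarrow F(c',a_j).$$
Since $\iota|_B$ is separable, $\mu_j$ sends the value of each term at $(g_jc,a_j)$ to its value at $(c',a_j)$. By (5), $\mathrm{rv}(\mu_je)=\mathrm{rv}(e)$ for all $e$. It commutes with every $\sigma\in G_{K^*}$, because
$$\sigma\,\iota h_jg_j^{-1}=\iota\,\theta_j(\sigma)\,h_jg_j^{-1}=\iota h_jg_j^{-1}\sigma.$$

Let $\alpha$ enumerate the roots of a separable $f_i(g_jc,a_j,T)$. Then $\mu_j\alpha$ enumerates the roots of $f_i(c',a_j,T)$, and $G_{K^*}$ permutes the two tuples in the same way. So $R_{K^*}(\alpha)=R_{K^*}(\mu_j\alpha)$, and corresponding polynomial expressions have the same leading terms.

Hence $(g_jc,a_j)$ and $(c',a_j)$ agree on all the Galois formulas occurring in $\varphi$. So $K^*\models\varphi(c',a_j)$ for $j=0,\dots,n-1$. This contradicts $n$-inconsistency and proves Theorem C. ∎

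**Corollary 7.3.** *A nontrivially valued, henselian, separably defectless field of characteristic $p$ is NTP₂ if and only if its value group is $p$-divisible and its residue field is perfect and NTP₂. This applies to every Hahn field $k((t^\Gamma))$ with $\operatorname{char}k=p$ and $\Gamma\ne0$.*

*Proof.* Under these conditions the field is separably tame, so Theorem C applies. Conversely, an NTP₂ field has finitely many Artin–Schreier extensions [CKS, Theorem 3.1]. This forces a $p$-divisible value group [CKS, Proposition 3.2] and a perfect residue field [K21]. The residue field is interpretable, hence NTP₂. ∎
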